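# Elementary proofs of the Nourdin–Nualart–Poly theorems on Wiener chaos

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nourdin, Nualart and Poly proved two theorems about random vectors in a finite sum of Wiener chaoses: an algebraic criterion for absolute continuity, and a bound on total variation distance by a power of Fortet–Mourier distance. We give short, self-contained proofs of both, the second with a better exponent than the original. The first rests on a dimension count and on the fact that a limit of singular matrices is singular. The second rests on rotation invariance and on counting zeros of trigonometric polynomials. Neither uses the Carbery–Wright inequality, hypercontractivity, the divergence operator or commutative algebra.

## 1. Introduction

Let $\mathcal P_q$ be the sum of the Wiener chaoses of orders $0,\dots,q$. For $F=(F_1,\dots,F_d)\in\mathcal P_q^d$, let $\Gamma(F)=(\langle DF_i,DF_j\rangle)_{i,j}$ be the Malliavin matrix. Put
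$$d_{TV}(F,G)=\tfrac12\sup_\phi|\mathbb E\phi(F)-\mathbb E\phi(G)|,$$
where $\phi$ runs over measurable functions with $|\phi|\le1$, or equivalently over such functions in $C_c^\infty(\mathbb R^d)$. The Fortet–Mourier distance $d_{FM}(F,G)$ is the supremum of $|\mathbb E\phi(F)-\mathbb E\phi(G)|$ over $1$-Lipschitz $\phi$ with $|\phi|\le1$.

The paper [NNP] has two main theorems, and we prove both.

**Theorem A.** *Let $d,q\ge1$ and $F\in\mathcal P_q^d$. Then $\mathbb P(\det\Gamma(F)=0)$ is $0$ or $1$, and the following are equivalent.*

- (a) *The law of $F$ is not absolutely continuous.*
- (b) *$H(F)=0$ a.s. for some nonzero real polynomial $H$ of degree at most $dq^{d-1}$.*
- (c) *$\mathbb E\det\Gamma(F)=0$.*

**Theorem B.** *Let $d\ge1$, $q\ge2$ and $m=d(q-1)$. Suppose that $F_n\in\mathcal P_q^d$ converges in law to $F_\infty$ and that $\mathbb E\det\Gamma(F_n)\ge\beta>0$ for all $n$. Then $F_\infty$ has a density, and for every $0<\gamma<1/(2m+2)$ there is $c$ such that, for all $n$,*
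$$d_{TV}(F_n,F_\infty)\le c\,d_{FM}(F_n,F_\infty)^\gamma .$$

Theorem A is [NNP, Theorem 3.1]. Theorem B contains [NNP, Theorem 4.1], which has the smaller range $\gamma<1/((d+1)(4m+3)+1)$.

### Previous results and proofs

**Theorem A.** Kusuoka [Ku] proved the equivalence of (a) and (b) without a degree bound. The proof in [NNP] uses the Carbery–Wright inequality [CW], the Bouleau–Hirsch criterion, a theorem of Shigekawa, the Jacobian criterion for algebraic dependence, and two results of Kayal on annihilating ideals. It constructs normalized irreducible annihilators over a field of random variables and shows that they agree with one another.

Kosov and Zhukova [KZ2] recently obtained the degree bound $q^{d-1}$, even for log-concave measures. They use quantitative finite-dimensional estimates, averaging over a Grassmannian, Perron's theorem, a compactness argument and the Fradelizi–Guédon localization lemma.

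**Theorem B.** The case $d=1$ goes back to Nourdin and Poly [NP]. The simplest earlier proof for vectors that I know is that of Bogachev, Kosov and Zelenov [BKZ], which gives $\gamma<1/(4m+1)$. It quotes the Carbery–Wright inequality and the equivalence of $L^p$ and Sobolev norms on $\mathcal P_q$. It then estimates the three terms of a Malliavin integration by parts, which involve the Ornstein–Uhlenbeck operator and derivatives of the determinant and adjugate of $\Gamma$. See [Ko, BCP] for more general functionals.

Finer matrix estimates give $\gamma<1/(2m+1)$ [KZ1]. The best known exponent is $1/(m+2)$, obtained by localization in [KZ2]. That result also covers log-concave measures and assumes only that the limit has a density. These two extensions are not treated here.

### What is new

The contribution is the proofs, which make three simplifications.

1. **No compatibility of annihilators is needed.** As in [NNP], we freeze all but $n$ variables. We then record only that a conditional Gram matrix is singular, and this property passes to the limit. Irreducibility, ideals and random fields of coefficients all disappear.
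2. **No second derivative is estimated.** We integrate by parts along $d$ rotations. They preserve the Gaussian measure, so there is no Ornstein–Uhlenbeck term. The one remaining derivative is bounded by counting critical points on a circle.
3. **The two quoted inequalities are replaced by one short lemma.** The same circle gives all the positive and negative moment bounds that we need.

Section 6 shows that quoting one classical theorem in each proof recovers the best known values $q^{d-1}$ and $1/(m+2)$.

Several ingredients are borrowed. Rotating two independent Gaussian copies goes back to Fernique [Fe] and to Maurey and Pisier [Pi]. Kane [Ka] counted zeros along the resulting circle. The inequalities of Lemma 2 are known, and Lovett [Lo] gave an earlier elementary proof of Gaussian anti-concentration. A covariance matrix of monomials, and Jacobians along random $d$-planes, appear in [KZ2]. The cutoff, the reduction to translations and the final smoothing follow [NP, BKZ].

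## 2. Setting

Enlarge the underlying Hilbert space if necessary and choose an orthonormal basis. This gives independent standard Gaussians $X_1,X_2,\dots$, and $\mathcal P_q$ is the $L^2$-closure of the polynomials of degree at most $q$ in these variables.

The Hermite products $h_a=\prod_jH_{a_j}(X_j)$ with $|a|\le q$ form an orthogonal basis of $\mathcal P_q$. Their gradients are orthogonal too, and $\mathbb E|\nabla h_a|^2=|a|\,\mathbb Eh_a^2$. The derivative $Df=(D_jf)_{j\ge1}\in\ell^2$ is the termwise gradient of the Hermite expansion. Hence
$$\mathbb E|Df|^2\le q\,\mathbb Ef^2\qquad(f\in\mathcal P_q).\tag{1}$$

Let $\mathcal T_n=\sigma(X_{n+1},X_{n+2},\dots)$. Grouping the expansion of $F\in\mathcal P_q^d$ according to $(a_1,\dots,a_n)$ gives, almost surely,
$$F=P_n(X_1,\dots,X_n),\qquad (D_jF_i)_{i\le d,\,j\le n}=P_n'(X_1,\dots,X_n).\tag{2}$$
Here $P_n:\mathbb R^n\to\mathbb R^d$ is a polynomial map of degree at most $q$ with $\mathcal T_n$-measurable coefficients, and $P_n'$ is its Jacobian matrix.

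Facts (1) and (2) are all that we use about $D$.

## 3. Proof of Theorem A

Put $\kappa=dq^{d-1}$. Recall that the zero set of a nonzero polynomial is Lebesgue null. The finite-dimensional case is a classical dimension count.

**Lemma 1.** *A polynomial map $P:\mathbb R^n\to\mathbb R^d$ of degree at most $q$ satisfies one of the following.*

- (i) *$P'$ has rank $d$ almost everywhere, and preimages of null sets under $P$ are null.*
- (ii) *$P'$ has rank less than $d$ everywhere, and $H\circ P=0$ for some nonzero polynomial $H$ of degree at most $\kappa$.*

*Proof.* Let $r$ be the maximal rank of $P'$, attained at $x_0$.

If $r=d$, some $d\times d$ minor of $P'$ is a nonzero polynomial, so it is nonzero almost everywhere. Near any point where it is nonzero, $P$ is a diffeomorphism followed by a coordinate projection. Countably many such neighbourhoods cover these points, which gives (i).

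Suppose $r<d$. The rank equals $r$ near $x_0$. By the constant rank theorem, $P$ maps a neighbourhood $V$ of $x_0$ into an $r$-dimensional submanifold $S$. Choose an affine $r$-plane $L$ through $x_0$ along which $P'(x_0)$ is injective. By the inverse function theorem, $P(L)$ contains a neighbourhood of $P(x_0)$ in $S$. After shrinking $V$, we have $P(V)\subset P(L)$.

Consider the linear map $H\mapsto H\circ P|_L$ on polynomials of degree at most $\kappa$. Its domain has dimension $\binom{\kappa+d}{d}$. Its values are polynomials of degree at most $q\kappa$ in $r\le d-1$ variables, so its range has dimension at most
$$\binom{q\kappa+d-1}{d-1}\le q^{d-1}\binom{\kappa+d-1}{d-1}<\frac{\kappa+d}{d}\binom{\kappa+d-1}{d-1}=\binom{\kappa+d}{d}.$$
So some $H\ne0$ vanishes on $P(L)$. The polynomial $H\circ P$ then vanishes on $V$, hence everywhere. ∎

**The zero–one law.** Let $\Omega_n\in\mathcal T_n$ be the event that all $d\times d$ minors of $P_n'$ vanish identically, that is, that $P_n$ is of type (ii). The vector $(X_1,\dots,X_n)$ is independent of $\mathcal T_n$. By (2) and Lemma 1, up to a null set,
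$$\Omega_n=\{\operatorname{rank}(D_jF_i)_{i\le d,\,j\le n}<d\}.$$
The events on the right decrease to $\{\det\Gamma(F)=0\}$, because $d$ vectors of $\ell^2$ are linearly independent exactly when their truncations at some level are. Thus $\{\det\Gamma(F)=0\}$ agrees a.s. with the tail event $\limsup_n\Omega_n$. By Kolmogorov's law, its probability is $0$ or $1$.

**(a) ⇒ (c).** If (c) fails, this probability is $0$, so $\mathbb P(\Omega_n)\to0$. For a null Borel set $B\subset\mathbb R^d$, conditioning on $\mathcal T_n$ and using (i) gives $\mathbb P(F\in B)\le\mathbb P(\Omega_n)\to0$. So (a) fails.

**(c) ⇒ (b).** Now $\mathbb P(\Omega_n)=1$ for every $n$. Let $v(y)=e^{-|y|^2}(y^a)_{|a|\le\kappa}$ be the column of monomials on $\mathbb R^d$, weighted so as to be bounded. With $\nu_n$ the standard Gaussian measure on $\mathbb R^n$, set
$$\Sigma_n=\mathbb E\big[v(F)v(F)^{\mathsf T}\mid\mathcal T_n\big]=\int v(P_n(x))\,v(P_n(x))^{\mathsf T}\,\nu_n(dx).$$
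Almost surely $\det\Sigma_n=0$, since the coefficient vector of any $H$ given by (ii) lies in the kernel of $\Sigma_n$.

By the reverse martingale theorem and Kolmogorov's law, $\Sigma_n\to\Sigma:=\mathbb E[v(F)v(F)^{\mathsf T}]$ a.s. Hence $\det\Sigma=0$. A nonzero vector in the kernel of $\Sigma$ is the coefficient vector of a polynomial $H$ of degree at most $\kappa$ with $\mathbb E[e^{-2|F|^2}H(F)^2]=0$. This is (b).

**(b) ⇒ (a).** The law of $F$ is carried by the null set $\{H=0\}$. ∎

## 4. Moments from a circle

Sections 4 and 5 prove Theorem B and do not use Section 3. Write $\operatorname{av}w=\frac1{2\pi}\int_0^{2\pi}w(\theta)\,d\theta$, and $\|U\|_p=(\mathbb E|U|^p)^{1/p}$ for $p>0$. Constants $C$ may change from line to line, but never depend on the number of Gaussian variables.

**Lemma 2.** *Let $k\ge1$, and let $U$ be a nonzero polynomial of degree at most $k$ in a standard Gaussian vector $X$. For $p,r>0$ and $0<s<1/(2k)$,*
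$$\|U\|_p\le C\|U\|_r,\qquad \mathbb E|U|^{-s}\le C\|U\|_p^{-s},\tag{3}$$
*where $C$ depends only on $k$ and the exponents.*

*Proof.* For a nonzero trigonometric polynomial $T$ of degree at most $k$, put $T^+(\theta)=T(\theta+\pi/2)$. We claim that
$$\|T\|_\infty^{2r}\le C\operatorname{av}|TT^+|^r,\qquad \operatorname{av}|T^+/T|^s\le C.\tag{4}$$
By homogeneity, it suffices to check the first inequality on the compact set $\{\|T\|_\infty=1\}$. There $\operatorname{av}|TT^+|^r$ is continuous in $T$, and it is positive because $T$ has finitely many zeros.

For the second, factor $|T(\theta)|=c\prod_{j=1}^{\ell}|e^{i\theta}-z_j|$ with $\ell\le2k$ and $z_j\in\mathbb C$. Apply the triangle inequality to each factor, then bound each factor by the largest:
$$\Big|\frac{T^+(\theta)}{T(\theta)}\Big|^s\le\prod_j\Big(1+\frac2{|e^{i\theta}-z_j|}\Big)^s\le1+\sum_j\Big(1+\frac2{|e^{i\theta}-z_j|}\Big)^{2ks}.$$
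Since $|e^{i\theta}-z|\ge|\sin(\theta-\arg z)|$ and $2ks<1$, each term has average bounded uniformly in $z_j$. This proves (4).

Now let $Y$ be an independent copy of $X$, and take $T(\theta)=U(X\cos\theta+Y\sin\theta)$, which is a.s. nonzero. For each $\theta$, rotation invariance shows that $T(\theta)$ and $T^+(\theta)$ are *independent* copies of $U$. Taking expectations in (4) gives
$$\mathbb E|U|^{2r}\le C(\mathbb E|U|^r)^2,\qquad \mathbb E|U|^s\;\mathbb E|U|^{-s}\le C.$$
The first says $\|U\|_{2r}\le C\|U\|_r$, and iterating it gives $\|U\|_p\le C\|U\|_r$ for all $p,r$. The second then gives $\mathbb E|U|^{-s}\le C\|U\|_s^{-s}\le C\|U\|_p^{-s}$. ∎

## 5. Proof of Theorem B

**Lemma 3.** *Let $q\ge2$, $m=d(q-1)$ and $0<\alpha<1/(2m+1)$. Let $F\in\mathcal P_q^d$ satisfy $\max_i\|F_i\|_2\le b$ and $\mathbb E\det\Gamma(F)\ge\beta>0$. Then*
$$d_{TV}(F+h,F)\le C|h|^\alpha\qquad(h\in\mathbb R^d),\tag{5}$$
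*where $C$ depends only on $d,q,b,\beta,\alpha$.*

*Proof.* Since $d_{TV}$ is a supremum over $C_c^\infty$ functions, (5) is preserved under convergence in law. Approximate $F$ in $L^2$ by polynomials of degree at most $q$. By (1) their Malliavin matrices converge in probability. By Fatou's lemma, the approximants eventually satisfy the hypotheses with $2b$ and $\beta/2$. So we may assume that $F$ is a polynomial map of a standard Gaussian vector $X\in\mathbb R^N$.

**Step 1: integration by parts along rotations.** Let $Y_1,\dots,Y_d$ be independent copies of $X$. Let $R_j^\theta$ replace $(X,Y_j)$ by
$$(X\cos\theta+Y_j\sin\theta,\;-X\sin\theta+Y_j\cos\theta)$$
and fix the other copies. For each $j$, this is a $2\pi$-periodic group of measure-preserving linear maps. Its generator is the derivation $\partial_j=Y_j\cdot\nabla_X-X\cdot\nabla_{Y_j}$.

Let $W$ be a smooth function of $(X,Y_1,\dots,Y_d)$ with polynomially bounded gradient, and put $w(\theta)=W\circ R_j^\theta$. Then $w'(\theta)=(\partial_jW)\circ R_j^\theta$, so
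$$\mathbb E\,\partial_jW=\mathbb E\operatorname{av}w'=0,\qquad \mathbb E|\partial_jW|=\mathbb E\operatorname{av}|w'|.\tag{6}$$

Define a $d\times d$ matrix $M$, a scalar $J$ and a vector $A$ by
$$M_{ij}=\partial_jF_i=Y_j\cdot\nabla F_i(X),\qquad J=\det M,\qquad A=\operatorname{adj}(M)\,h.$$
Then $MA=Jh$, and $J$ and the $A_j$ are polynomials of degree at most $dq$.

Fix $\phi\in C_c^\infty(\mathbb R^d)$ with $|\phi|\le1$, and put
$$\psi(y)=\phi(y+h)-\phi(y),\qquad \Phi(y)=\int_0^1\phi(y+th)\,dt.$$
Then $|\psi|\le2$, $|\Phi|\le1$ and $h\cdot\nabla\Phi=\psi$. By the chain rule,
$$\sum_jA_j\,\partial_j[\Phi(F)]=\nabla\Phi(F)\cdot MA=J\,\psi(F).$$
For $\varepsilon>0$, multiply this identity by $J/(J^2+\varepsilon^2)$ and set $W_j=A_jJ/(J^2+\varepsilon^2)$. Applying the first part of (6) to $W_j\Phi(F)$ gives
$$\mathbb E\psi(F)=\mathbb E\Big[\psi(F)\frac{\varepsilon^2}{J^2+\varepsilon^2}\Big]-\sum_j\mathbb E\big[\Phi(F)\,\partial_jW_j\big].\tag{7}$$

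**Step 2: the sum in (7).** Along an orbit of $R_j^\theta$, the function $W_j$ becomes
$$w=\frac{ag}{g^2+\varepsilon^2},$$
where $a=A_j\circ R_j^\theta$ and $g=J\circ R_j^\theta$ are trigonometric polynomials of degree at most $dq$. The numerator of $w'$ has degree at most $4dq$. So the circle splits into at most $8dq$ arcs on which $w$ is monotone. As $|w|\le\|a\|_\infty/(2\varepsilon)$, we get
$$\int_0^{2\pi}|w'|\,d\theta\le\frac{8dq}{\varepsilon}\|a\|_\infty\le\frac{8dq(2dq+1)}{\varepsilon}\operatorname{av}|a|.$$
The last step bounds each Fourier coefficient of $a$ by $\operatorname{av}|a|$. By (6), $\mathbb E|\partial_jW_j|\le C\varepsilon^{-1}\mathbb E|A_j|$.

Each entry of $\operatorname{adj}(M)$ is a signed sum of products of $d-1$ entries of $M$. By (1), $\mathbb EM_{ij}^2=\mathbb E|\nabla F_i|^2\le qb^2$. Hölder's inequality and Lemma 2 therefore give $\mathbb E|A_j|\le C|h|$. So the sum in (7) is at most $C|h|/\varepsilon$ in absolute value.

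**Step 3: the first term in (7).** Given $X$, the columns of $M$ are independent centred Gaussian vectors with covariance $\Gamma(F)$. Hence $J$ has the law of $\sqrt\Delta\,\det G$, where $\Delta=\det\Gamma(F)$ and $G$ is an independent $d\times d$ matrix of independent standard Gaussians.

The polynomial $\Delta$ has degree at most $2m$, and $\det G$ has degree $d\le m$. Put $s=\alpha/(1-\alpha)$, so that $s<1/(2m)$. Lemma 2 with $p=1$ gives
$$\mathbb E\frac{\varepsilon^2}{J^2+\varepsilon^2}\le\varepsilon^s\,\mathbb E|J|^{-s}=\varepsilon^s\,\mathbb E\Delta^{-s/2}\;\mathbb E|\det G|^{-s}\le C\beta^{-s/2}\varepsilon^s.\tag{8}$$

Altogether $|\mathbb E\psi(F)|\le C(\varepsilon^s+|h|/\varepsilon)$. For $h\neq0$, the choice $\varepsilon=|h|^{1-\alpha}$ gives (5). ∎

**Proof of Theorem B.** By tightness, there is $R>0$ with $\mathbb P(|F_{i,n}|\le R)\ge\frac12$ for all $i,n$. By Fatou's lemma, the second inequality in (3), with $p=2$, extends to nonzero elements of $\mathcal P_q$. Taking $s=1/(4q)$, we get
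$$\tfrac12R^{-s}\le\mathbb E|F_{i,n}|^{-s}\le C\|F_{i,n}\|_2^{-s}.$$
So the $F_{i,n}$ are bounded in $L^2$.

Put $\alpha=\gamma/(1-\gamma)$, so that $\alpha<1/(2m+1)$. By Lemma 3, all the $F_n$ satisfy (5) with one constant. Hence so does their limit in law $F_\infty$.

Let $Z$ be an independent standard Gaussian vector in $\mathbb R^d$, and let $0<\sigma\le1$. Averaging (5) over $h=\sigma Z$ gives
$$d_{TV}(F_n+\sigma Z,F_n)\le C\sigma^\alpha\qquad(1\le n\le\infty).\tag{9}$$
Since $F_\infty+\sigma Z$ has a density, every null Borel set $B$ satisfies $\mathbb P(F_\infty\in B)\le C\sigma^\alpha$. Letting $\sigma\to0$ shows that $F_\infty$ has a density.

If $|\phi|\le1$, the function $y\mapsto\mathbb E\phi(y+\sigma Z)$ is bounded by $1$. Its gradient $\sigma^{-1}\mathbb E[Z\phi(y+\sigma Z)]$ has norm at most $1/\sigma$. Writing $\delta=\frac12d_{FM}(F_n,F_\infty)\le1$, we obtain $d_{TV}(F_n+\sigma Z,F_\infty+\sigma Z)\le\delta/\sigma$. With (9), this gives
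$$d_{TV}(F_n,F_\infty)\le C\sigma^\alpha+\delta/\sigma.$$
Take $\sigma=\delta^{1-\gamma}$, or let $\sigma\to0$ if $\delta=0$. ∎

## 6. Complements

The proofs above are complete without this section.

**The degree bound $q^{d-1}$.** Perron's theorem (see [Pl]) says that $r+1$ polynomials in $r$ variables, of degrees $q_1,\dots,q_{r+1}\ge1$, have a nonzero annihilating polynomial of weighted degree at most $\prod_iq_i$, where the $i$th variable has weight $q_i$. If all $q_i\le q$, its ordinary degree is at most $\prod_iq_i/\min_iq_i\le q^r$.

In Lemma 1, apply this to $r+1$ components of $P|_L$ in place of the dimension count. (A constant component already gives a relation of degree one.) The rest of Section 3 is unchanged, and gives Theorem A with the bound $q^{d-1}$ of [KZ2].

**The exponent $1/(m+2)$.** Let $d,q\ge2$, so that $m\ge2$. The Carbery–Wright inequality [CW] says that $\mathbb P(|U|\le t\|U\|_1)\le Ck\,t^{1/k}$ for a nonzero Gaussian polynomial $U$ of degree at most $k$. Applied to $\Delta$ in Step 3, it gives
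$$\mathbb P(|J|\le t)\le Ct^{1/m}\,\mathbb E|\det G|^{-1/m}.$$
The last expectation is finite, because $|\det G|$ is a product of independent $\chi$ variables and $1/m<1$. So (8) improves to
$$\mathbb E\frac{\varepsilon^2}{J^2+\varepsilon^2}=\int_0^\infty\mathbb P(|J|\le\varepsilon u)\frac{2u\,du}{(1+u^2)^2}\le C\varepsilon^{1/m}.$$
The same proof now gives Lemma 3 with $\alpha=1/(m+1)$ and Theorem B with $\gamma=1/(m+2)$. These are the exponents of [KZ2].

**Convergence of densities in $L^p$.** Let $f$ be the density of $F_n$ in Theorem B, where $n\le\infty$. Let $Q_t$ be convolution with $N(0,tI)$. By Young's inequality and (9), for $t\le1$ and $p\ge1$,
$$\|Q_tf-Q_{2t}f\|_{L^p}=\|Q_t(f-Q_tf)\|_{L^p}\le C\,t^{(\alpha-d(1-1/p))/2}.$$
Also $\|Q_1f\|_{L^p}\le C$. Summing over $t=2^{-j}$ bounds $\|f\|_{L^p}$ uniformly in $n$ whenever $d(1-1/p)<\alpha$. Any $\alpha<1/(2m+1)$ is allowed. Interpolating with the $L^1$ convergence from Theorem B, the densities converge in $L^p$ for
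$$1\le p<1+\frac1{2d^2(q-1)+d-1}.$$
This is [NNP, Proposition 4.2].
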